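\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\g{{\mathfrak g}}
\def\cO{{\mathcal O}}
\def\cD{{\mathcal D}}
\def\cP{{\mathcal P}}
\def\cK{{\mathcal K}}
\def\cN{{\mathcal N}}
\def\bY{{\mathbf Y}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}
\def\Sym{{\rm Sym}}
\def\Perf{{\rm Perf}}
\def\Spec{{\rm Spec}}
\def\rk{{\rm rk}}
\def\gr{{\rm gr}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newenvironment{pf}[1][Proof]{\par{\bf #1.} }{\hfill$\square$\par\smallskip}

\title{On the $2$-divisibility problem for modules over Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a module over a finite-dimensional Lie superalgebra, whose associated variety has codimension $c\geqslant1$, has dimension at least $2^{(c+1)/2}$. We show that the corresponding divisibility statement of Kac--Weisfeiler type is false in every characteristic other than $2$, and that it is true over $\C$ when the self-commuting cone is a complete intersection. We also give an exponential bound for restricted Lie algebras.
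\end{abstract}

\section{Introduction}
\label{intro}

Let $\g=\g_0\oplus\g_1$ be a finite-dimensional Lie superalgebra over an algebraically closed field $k$. Let $M=M_0\oplus M_1$ be a non-zero finite-dimensional $\g$-module. By the $2$-divisibility problem we mean the question whether
\begin{equation}
2^{\lfloor c(M)/2\rfloor}\ \hbox{ divides }\ \dim M ,
\label{div}
\end{equation}
where $c(M)$ is the codimension of the associated variety of $M$. We begin with the definition of this number.

For $x\in\g_1$ put $x^2:={1\over2}[x,x]\in\g_0$. In characteristic $2$ the quadratic map $x\mapsto x^2$ is part of the structure of $\g$. The self-commuting cone of $\g$ is
$$X:=\{x\in\g_1\mid x^2=0\}.$$
An element $x\in X$ acts on $M$ by an operator $x_M$ of square zero. The associated variety of Duflo and Serganova \cite{DS} is the closed subcone
$$X_M:=\{x\in X\mid \ker(x_M)\neq{\rm im}(x_M)\}.$$
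In positive characteristic it describes the cohomological support variety of $M$ (see \cite{DK1}, \cite{DK2}). We set
$$c(M):=\dim X-\dim X_M .$$

Statements of the form (\ref{div}) are modelled on the Kac--Weisfeiler conjecture, which Premet \cite{Premet} proved for Lie algebras of reductive groups by means of support varieties. Boe, Kujawa and Nakano found an analogue for the prime $2$ in the last section of \cite{BKN}. It concerns the support varieties of the detecting subalgebras of classical Lie superalgebras over $\C$. Drupieski and Kujawa list the relation between divisibility and support varieties among the future directions in \cite[1.3]{DK2}, a paper on arbitrary Lie superalgebras in characteristic $2$.

If $\g_0=0$, then $\dim M$ is even divisible by $2^{c(M)}$. Indeed $M$ is then free over the exterior algebra of any subspace of $\g_1$ which meets $X_M$ only in $0$ (see \cite{AAH}). This argument needs large linear subspaces in $X$. In general there are none, because every cone defined by quadrics occurs as $X$. As far as we know, not even a lower bound for $\dim M$ that is exponential in $c(M)$ was available for arbitrary $\g$.

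Our first result is that the inequality predicted by (\ref{div}) always holds.

\begin{theor}
\label{thA}
If $c(M)\geqslant1$, then $\dim M\geqslant 2^{(c(M)+1)/2}$.
\end{theor}

The characteristic of $k$ is arbitrary here, and equality occurs for every odd value of $c(M)$. The divisibility itself fails as badly as it can.

\begin{theor}
\label{thB}
{\rm(a)} If $c(M)\geqslant2$, then $\dim M$ is divisible by $4$.

{\rm(b)} Suppose that ${\rm char}(k)\neq2$. For every $c\geqslant2$ there exist $\g$ and $M$ such that
$$c(M)=c\qquad\hbox{and}\qquad \dim M\equiv4\pmod 8 .$$
In particular {\rm(\ref{div})} has counterexamples in every codimension $c\geqslant6$.
\end{theor}

In these examples $X$ is the cone over a Veronese variety. The failure is due to the topology of this cone, as the next result shows.

\begin{theor}
\label{thC}
Suppose that $k=\C$ and that $X$ is the zero set of ${\rm codim}(X,\g_1)$ homogeneous polynomials. Then $\dim M$ is divisible by $2^{\lceil c(M)/2\rceil}$.
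\end{theor}

The method behind Theorem \ref{thA} also applies in the original setting of Kac and Weisfeiler. Let $\mathfrak h$ be a finite-dimensional restricted Lie algebra over $k$, where ${\rm char}(k)=p>0$. Let $M$ be a non-zero finite-dimensional $\mathfrak h$-module with $p$-character $\lambda$, and put $\cN:=\{x\in\mathfrak h\mid x^{[p]}=0\}$. For $x\in\cN$ the operator $x_M-\lambda(x)$ makes $M$ into a module over $k[T]/(T^p)$. Let $\cN_M\subset\cN$ be the closed cone of those $x$ for which this module is not free. This is the support variety of Friedlander and Parshall \cite{FP}.

\begin{theor}
\label{thD}
We have $\dim M\geqslant2^{(\dim\cN-\dim\cN_M)/2}$.
\end{theor}

For $p=2$ this is a bound of Kac--Weisfeiler strength for all restricted Lie algebras, and it is sharp. For odd $p$ we do not know whether the base $2$ can be replaced by $p$. Two further cases remain open. We do not decide (\ref{div}) in characteristic $2$, where we only obtain Theorems \ref{thA} and \ref{thB}(a). Nor do we decide it for modules that are semisimple over $\g_0$, since $\g_0$ acts nilpotently in our examples.

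The proofs of Theorems \ref{thA}--\ref{thC} all turn on the element $1+L$ of the Grothendieck ring of a projective subvariety of $\P(X)$, where $L=\cO(1)$. Lower bounds come from computing an Euler characteristic of its inverse after a large Frobenius pullback. For this we use the line bundles on $(\P^1)^n$ of Eisenbud and Schreyer \cite{ES}, in the asymptotic form due to Ma \cite{Ma} and to Iyengar, Ma and Walker \cite{IMW} (``lim Ulrich sequences''). The counterexamples come from making $1+L$ equal to twice a unit. The idea of turning such a relation into a module by means of the localization sequence in $K$-theory is that of Roberts and Srinivas \cite{RS}.

Section \ref{kernels} attaches vector bundles to a module and records the relations between their classes. Section \ref{bounds} contains the proofs of Theorems \ref{thA} and \ref{thD}. Theorems \ref{thB}(a) and \ref{thC} are proved in Section \ref{positive}, and Theorem \ref{thB}(b) in Section \ref{counter}.

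\section{The kernel bundles}
\label{kernels}

Let $Y$ be a non-empty reduced closed subscheme of a projective space over $k$, and put $L:=\cO_Y(1)$. An {\it exact family} on $Y$ consists of a non-zero finite-dimensional superspace $M$ and an odd homomorphism
$$\theta:M\otimes\cO_Y\to M\otimes L$$
whose kernel equals its image in the fibre over each closed point. (The fibre of $\theta$ is an endomorphism of $M$, well defined up to a scalar.)

\begin{lemma}
\label{slice}
Let $M$ be a $\g$-module with $c(M)\geqslant1$. There is a linear subspace $W\subset\g_1$ of codimension $\dim X_M$ such that $M$ carries an exact family on $\P(W\cap X)$. This projective variety has dimension at least $c(M)-1$.
\end{lemma}

\begin{pf}
A general subspace $W$ of this codimension meets the cone $X_M$ only in $0$. Every component of $X$ contains $0$, so $\dim(W\cap X)\geqslant c(M)$. The linear map $x\mapsto x_M$ defines $\theta$.
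\end{pf}

Fix an exact family. At each point the ranks of $\theta$ on $M_0$ and on $M_1$ add up to $\dim M_0$, and also to $\dim M_1$. Hence $\dim M_0=\dim M_1$, and we call this number $r$. The two ranks are lower semicontinuous and have constant sum, so they are locally constant. As $Y$ is reduced, the kernel $B=B_0\oplus B_1$ of $\theta$ is a subbundle, and we have exact sequences
$$0\to B_i\to M_i\otimes\cO_Y\to B_{1-i}\otimes L\to0\qquad(i=0,1).$$
For bundles of this kind in modular representation theory see \cite{FrPe}. We use the same letter for a bundle and for its class in the Grothendieck ring $K_0(Y)$.

\begin{lemma}
\label{rel}
In $K_0(Y)$ we have $B_0+LB_1=B_1+LB_0=r$. Consequently
$$(1-L)(B_0-B_1)=0\qquad\hbox{and}\qquad(1-L^2)B_0=r(1-L).$$
\end{lemma}

\begin{pf}
The first two equations come from the exact sequences above. To get the other two, subtract from the first equation the second one, respectively $L$ times the second one.
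\end{pf}

The supercommutator with $\theta$ makes $A:=\End(M)$ into another exact family. Indeed, at any point there is an odd $h\in A$ with $\theta h+h\theta=1$, and if $\phi$ supercommutes with $\theta$, then $\phi=[\theta,h\phi]$. Let $Z_0$ and $Z_1$ be the kernel bundles of $A$.

\begin{prop}
\label{propZ}
The bundle $Z_0$ has the following properties.
\begin{description}
\item[(i)] It has a section without zeros.
\item[(ii)] It has a resolution $\cdots\to E_2\to E_1\to Z_0\to0$ in which $E_j$ is a finite direct sum of copies of $L^{-j}$.
\item[(iii)] We have $(1+L)Z_0=2r^2$ in $K_0(Y)$.
\end{description}
\end{prop}

\begin{pf}
The identity of $M$ gives (i), and (ii) follows by splicing the exact sequences for the family $A$. By Lemma \ref{rel} we have $Z_0+LZ_1=\dim A_0=2r^2$. So it remains to show that $Z_0=Z_1$ in $K_0(Y)$.

Let $G_0$ and $G_1$ be the even and odd parts of the bundle of endomorphisms of $B$. A local section $\phi$ of $Z_j$ preserves $B$, so restriction gives a map $Z_j\to G_j$. This map is surjective: locally $M\otimes\cO_Y=B\oplus B'$, where $\theta$ maps $B'$ isomorphically onto $B\otimes L$, and an endomorphism of $B$ can be transported to $B'$ with the appropriate sign. If $\phi$ vanishes on $B$, then $\phi\theta=0$ and hence $\theta\phi=0$. Thus the kernel of $Z_j\to G_j$ consists of the maps $(M\otimes\cO_Y)/B\to B$ of parity $j$, and it is isomorphic to $G_{1-j}\otimes L^{-1}$. Therefore
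$$Z_0-Z_1=(1-L^{-1})(G_0-G_1)=(1-L^{-1})(B_0-B_1)(B_0^\vee-B_1^\vee),$$
which is zero by Lemma \ref{rel}.
\end{pf}

\section{Proof of the lower bounds}
\label{bounds}

Suppose for the moment that ${\rm char}(k)=p>0$ and that $Y$ is integral of dimension $n$. Fix positive integers $a_1,\dots,a_n$ and put
$$P(t):=(t+a_1)\cdots(t+a_n).$$
The following construction is essentially that of \cite{IMW}. Choose a finite linear projection $Y\to\P^n$. The symmetrization map $(\P^1)^n\to\P^n$ is finite and pulls $\cO(1)$ back to $\cO(1,\dots,1)$. Let $Y'$ be a reduced irreducible component of dimension $n$ of $Y\times_{\P^n}(\P^1)^n$. It comes with finite surjective morphisms
$$f:Y'\to Y\qquad\hbox{and}\qquad g:Y'\to(\P^1)^n .$$
Let $\delta$ be the degree of $g$, and put $H:=g^*\cO(a_1,\dots,a_n)$. For a power $q$ of $p$, let $F_q$ be the corresponding power of the absolute Frobenius morphism of $Y'$. For a vector bundle $E$ on $Y$ we define
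$$h^i_q(E):={\dim H^i(Y',F_q^*f^*E\otimes H^q)\over\delta q^n},\qquad\chi_q(E):=\sum_i(-1)^ih^i_q(E).$$
Exact sequences of vector bundles stay exact under pullback. So $\chi_q$ is additive on $K_0(Y)$, and any resolution $\cdots\to E_2\to E_1\to E\to0$ by vector bundles gives
\begin{equation}
h^i_q(E)\leqslant\sum_{j=1}^{n+1-i}h_q^{i+j-1}(E_j).
\label{chase}
\end{equation}

\begin{lemma}
\label{asym}
For $q\to\infty$ the following hold.
\begin{description}
\item[(a)] For each $t\in\Z$ we have $\lim\chi_q(L^t)=P(t)$ and $\lim\sum_ih^i_q(L^t)=|P(t)|$.
\item[(b)] If $E$ has a section without zeros, then $\liminf h^0_q(E)\geqslant P(0)$.
\end{description}
\end{lemma}

\begin{pf}
Put $N:=\cO(t+a_1,\dots,t+a_n)$. Then $F_q^*f^*L^t\otimes H^q=g^*N^q$, so in (a) we are dealing with the cohomology of $g_*\cO_{Y'}\otimes N^q$. For large $m$ there is an exact sequence
$$0\to\cO(-m,\dots,-m)^{\oplus\delta}\to g_*\cO_{Y'}\to{\mathcal T}\to0$$
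in which the support of $\mathcal T$ has dimension less than $n$. The cohomology groups of ${\mathcal T}\otimes N^q$ have dimension $O(q^{n-1})$ (see \cite[Sec. 1.2]{Debarre}). Now (a) follows from the K\"unneth formula.

In (b) we have $h^0_q(E)\geqslant h^0_q(\cO_Y)$. As $H$ is ample, the latter number equals $\chi_q(\cO_Y)$ for large $q$.
\end{pf}

\begin{prop}
\label{main}
Let $k$ have any characteristic. If $M$ carries an exact family on a projective variety $Y$ of dimension $n$, then $(\dim M)^2\geqslant2^{n+2}$.
\end{prop}

\begin{pf}
We first reduce to positive characteristic. Choose a finitely generated subring $R\subset k$ over which $Y$, $\theta$ and the equation $\theta^2=0$ are defined. The locus where $\rk(\theta)<r$ is proper over $\Spec\,R$ and misses the generic fibre. Hence, over a suitable closed point of $\Spec\,R$, the reduced geometric fibre has dimension $n$ and carries an exact family of the same dimension. We may thus suppose that ${\rm char}(k)>0$ and, after passing to a component, that $Y$ is integral.

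Take $a_i:=i$, so that $P(t)=n!\binom{t+n}{n}$. This polynomial vanishes at $-1,\dots,-n$. By Proposition \ref{propZ}(ii), the inequality (\ref{chase}) and Lemma \ref{asym}(a), it follows that $h^i_q(Z_0)\to0$ for all $i\geqslant1$. By Proposition \ref{propZ}(i) and Lemma \ref{asym}(b) we conclude that
\begin{equation}
\liminf\chi_q(Z_0)\geqslant n!\,.
\label{lower}
\end{equation}

The relation $(1-L)^{n+1}=0$ holds in $K_0(Y)$, because $L$ is pulled back from $\P^n$. Writing $1+L=2-(1-L)$, we get from Proposition \ref{propZ}(iii) that
$$Z_0=2r^2\sum_{i=0}^n{(1-L)^i\over2^{i+1}}$$
in $K_0(Y)[{1\over2}]$. The $i$-th forward difference of $P$ at $0$ is $n!\binom ni$. So Lemma \ref{asym}(a) shows that $\chi_q((1-L)^i)$ tends to $(-1)^in!\binom ni$, whence
$$\lim\chi_q(Z_0)=2r^2\,n!\sum_{i=0}^n\binom ni{(-1)^i\over2^{i+1}}={2r^2\,n!\over2^{n+1}} .$$
Comparing with (\ref{lower}) we find that $(2r)^2\geqslant2^{n+2}$.
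\end{pf}

Theorem \ref{thA} follows from Lemma \ref{slice} and Proposition \ref{main}.

\begin{pf}[Proof of Theorem \ref{thD}]
Put $c:=\dim\cN-\dim\cN_M$. We may suppose that $c\geqslant1$. As in Lemma \ref{slice} there is an irreducible closed cone $\Gamma\subset\cN$ of dimension $c$ with $\Gamma\cap\cN_M=\{0\}$. Fix $s\geqslant1$ and put
$$l:=sc,\qquad Y:=\P(\Gamma^{4s}),\qquad A:=\End(M^{\otimes4s}).$$
Then $n=\dim Y=4l-1$. The restricted Lie algebra ${\mathfrak h}^{4s}$ acts on $A$ with $p$-character zero, and this gives a map $\partial:A\otimes\cO_Y\to A\otimes L$ with $\partial^p=0$. Over the Hopf algebra $k[T]/(T^p)$, a tensor product is free as soon as one factor is free. So $A$ is free under $\partial$ at every point of $Y$.

It follows that $Z:=\ker(\partial)$ is a vector bundle, and the identity is a section of $Z$ without zeros. The maps $\partial^{p-1}$ and $\partial$, used alternately, give a resolution of $Z$ with terms
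$$E_j=A\otimes L^{-d_j},\qquad d_{2i-1}=ip-1,\quad d_{2i}=ip .$$
Let $a_1,\dots,a_n$ be the numbers $d_j$ with $1\leqslant j\leqslant4l$ and $j\neq2l$. Then (\ref{chase}) for $i=0$ and Lemma \ref{asym} yield $P(0)\leqslant\dim A\cdot|P(-lp)|$. In other words
$$\dim A\geqslant\prod_{\substack{1\leqslant i\leqslant2l\\ i\neq l}}{i\over|i-l|}\ \cdot\prod_{i=1}^{2l}{ip-1\over|(i-l)p-1|} .$$
The first product equals $\binom{2l}l$. The second has numerator at least $p^{2l-1}(2l-1)!$ and denominator at most $p^{2l-1}(l!)^2$. Hence
$$(\dim M)^{8s}\geqslant{1\over2sc}\binom{2sc}{sc}^2 .$$
Taking $8s$-th roots and letting $s\to\infty$ gives the theorem.
\end{pf}

{\bf Remark.} Clifford algebras show that the bounds are sharp. Let $Q$ be a non-degenerate quadratic form on a space $V$ of dimension $2m$, and let $S$ be the simple module of its Clifford algebra, which has dimension $2^m$. For every $v\neq0$ in $V$ there is a $w\in V$ with $vw+wv=1$ on $S$.

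Take $\g_1=V$ and $\g_0=kz$, where $z$ is central, $v^2=Q(v)z$, and $z$ acts on $S$ by $1$. Then $X_S=\{0\}$ and $c(S)=2m-1$, so equality holds in Theorem \ref{thA}. In characteristic $2$, the same space is a restricted Lie algebra with $v^{[2]}=Q(v)z$ and $z^{[2]}=z$. Here $\dim\cN=2m$ and $\cN_S=\{0\}$, so equality holds in Theorem \ref{thD}.

\section{Proof of the divisibility statements}
\label{positive}

\begin{pf}[Proof of Theorem \ref{thB}(a)]
By Lemma \ref{slice} the module $M$ carries an exact family on an integral projective curve. We take degrees in the equation $(1-L)(B_0-B_1)=0$ of Lemma \ref{rel}. As $\deg L>0$, we get $\rk\,B_0=\rk\,B_1$. Thus $\dim M=2r=4\,\rk\,B_0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thC}]
Put $c:=c(M)$ and $s:={\rm codim}(X,\g_1)$. We may suppose that $c\geqslant1$. With $W$ as in Lemma \ref{slice}, the variety $Y:=\P(W\cap X)$ is the zero set of $s$ forms in $\P(W)=\P^{s+c-1}$. After raising the forms to suitable powers, we can view $Y$ as a linear section, of codimension at most $s$, of a Veronese embedding of $\P(W)$.

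The Lefschetz theorem holds for arbitrary linear sections of a smooth projective variety (see \cite[\S9]{FL}). It says here that the pair $(\P(W),Y)$ is $(c-1)$-connected. Put $j:=\lfloor(c-1)/2\rfloor$. Then the inclusion of a linear subspace $\P^j$ in $\P(W)$ is homotopic to a continuous map into $Y$.

We pull back the last equation of Lemma \ref{rel} to the topological $K$-ring of $\P^j$, which is $\Z[y]/(y^{j+1})$ with $y=1-L$. This gives $y(2-y)b(y)\equiv ry$ modulo $y^{j+1}$ for some $b\in\Z[y]$. Hence $(2-y)b(y)\equiv r$ modulo $y^j$. Setting $y=2$ we see that $2^j$ divides $r$. Finally $\dim M=2r$ and $j+1=\lceil c/2\rceil$.
\end{pf}

\section{Construction of the counterexamples}
\label{counter}

We now suppose that ${\rm char}(k)\neq2$. Fix $c\geqslant2$ and let $e$ be a power of $2$ with $e\geqslant c$. Let
$$Y=\P^{c-1}\subset\P(V)$$
be the Veronese embedding of degree $e$, and let $Q_1,\dots,Q_s$ be quadratic forms on $V$ which generate its ideal. Note that $\dim V\geqslant3$. We define $\g$ by taking $\g_1:=V$, letting $\g_0$ be central with basis $z_1,\dots,z_s$, and setting
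$$v^2:=Q_1(v)z_1+\dots+Q_s(v)z_s .$$
Then $X$ is the cone over $Y$ and has dimension $c$. The enveloping algebra $U$ of $\g$ is a Clifford algebra over $k[z_1,\dots,z_s]$, free of rank $2^{\dim V}$.

We need two general facts on triangulated categories. The symbol $\natural$ denotes idempotent completion.
\begin{description}
\item[(T)] If $\mathcal A$ is a thick subcategory of an essentially small triangulated category $\mathcal B$, then the sequence
$$K_0({\mathcal A})\to K_0({\mathcal B})\to K_0(({\mathcal B}/{\mathcal A})^\natural)$$
is exact. This combines \cite[Exp. VIII, Prop. 3.1]{SGA5} with \cite[Cor. 2.3]{Thomason}.
\item[(N)] Let $\mathcal C$ be compactly generated, with subcategory of compact objects ${\mathcal C}^{\rm cp}$. Let ${\mathcal C}'$ be a localizing subcategory generated by compact objects of $\mathcal C$. Then the category of compact objects of ${\mathcal C}/{\mathcal C}'$ is $({\mathcal C}^{\rm cp}/({\mathcal C}^{\rm cp}\cap{\mathcal C}'))^\natural$. This is \cite[Th. 2.1]{Neeman}.
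\end{description}
Recall also that every element of the Grothendieck group of a triangulated category is the class of an object.

Let $\cD$ be the bounded derived category of finite-dimensional $\g$-modules on which the $z_b$ act nilpotently. Let $\Pi$ be the functor that reverses parity. For a bounded complex $M=(M^i,d)$ of such modules and $x\in X$, let $H_x(M)$ be the homology of the operator $d+(-1)^ix$ on $\bigoplus_iM^i$. A short exact sequence of complexes gives an exact triangle of these groups. They vanish on acyclic complexes, which are iterated extensions of cones of identity maps. So the complexes with $H_x(M)=0$ for all $x\in X\setminus\{0\}$ form a thick subcategory $\cP$ of $\cD$. A non-zero module $M$ lies in $\cP$ if and only if $X_M=\{0\}$.

\begin{lemma}
\label{module}
For every complex $E$ in $\cP$ there is a module $M$ in $\cP$ such that
$$\dim M\equiv\sum_i(-1)^i\dim E^i\pmod 8 .$$
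\end{lemma}

\begin{pf}
For large $m$ the terms of $E$ are modules over $U_m:=U/(z_1^m,\dots,z_s^m)$. The dimension of $U_m$ is divisible by $2^{\dim V}$ and hence by $8$. Any $x\in X\setminus\{0\}$ is part of a basis of $V$, and the corresponding monomial basis shows that $U_m$ is free over $k[x]/(x^2)$. So $U_m$ lies in $\cP$.

Choose a resolution $F\to E$ by a bounded above complex of finitely generated free $U_m$-modules. Let $i$ be an even integer below the cohomology of $E$, and let $M$ be the cokernel of $F^{i-1}\to F^i$. Then $E$ is isomorphic in $\cD$ to the bounded complex $M\to F^{i+1}\to F^{i+2}\to\cdots$. Both assertions follow.
\end{pf}

It thus suffices to find an object of $\cP$ with Euler characteristic $4$. Let
$$C:=\Sym(V^*)\otimes\Lambda(\xi_1,\dots,\xi_s),\qquad d\xi_b=Q_b,$$
be the Koszul complex on the quadrics. It is a differential graded algebra with an additional weight grading. Here $V^*$ has degree $0$ and weight $1$, and $\xi_b$ has degree $-1$ and weight $2$. Let $\cK$ be the associated sheaf of differential graded algebras on $\P(V)$. It is the structure sheaf of a derived scheme $\bY$, the derived zero locus of the $Q_b$, whose underlying scheme is $Y$. The compact objects of the quasi-coherent derived category of $\bY$ are the perfect complexes (see \cite[Sec. 3]{BFN}). We write $K_0(\bY)$ for the Grothendieck ring of $\Perf(\bY)$, and $L$ for $\cK(1)$.

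\begin{lemma}
\label{unit}
There is a unit $w\in K_0(\bY)$ such that $1+L=2w$.
\end{lemma}

\begin{pf}
Let $t_1,\dots,t_c$ be homogeneous coordinates on $\P^{c-1}$, and let $x_i\in V^*$ be the linear form that restricts to $t_i^e$. Let $\widehat\cO$ be the completion of $\cO_{\P(V)}$ along $Y$. As $e$ is invertible in $k$, Hensel's lemma shows that over $\{x_ix_j\neq0\}$ the function $x_i/x_j$ has a unique $e$-th root in $\widehat\cO$ which reduces to $t_i/t_j$. By uniqueness these roots form a cocycle.

The homology of $\cK$ is coherent and supported on $Y$, so $\cK\to\widehat\cO\otimes\cK$ is a quasi-isomorphism. The cocycle therefore defines a line bundle $N$ on $\bY$ with $N^{\otimes e}\cong L$. It is trivial on each of the $c$ open sets $\{x_i\neq0\}$, and these cover $\bY$.

The complexes supported on $\{x_i=0\}$ are generated by the cones of the maps $x_i:L^{j-1}\to L^j$. So (N) and (T) show that, for each $i$, the element $y:=N-1$ is the class of a perfect complex supported on $\{x_i=0\}$. The tensor product of these $c$ complexes has empty support. Hence $y^c=0$, and
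$$1+L=1+(1+y)^e=2+\sum_{i=1}^{c-1}\binom eiy^i .$$
These binomial coefficients are even, because $e$ is a power of $2$ and $0<i<e$. Thus $1+L=2w$ with $w-1$ nilpotent.
\end{pf}

Next we transport this relation to modules. We use the Bernstein--Gelfand--Gelfand correspondence, in the form for Clifford algebras that goes back to Kapranov \cite{Kapranov}.

\begin{lemma}
\label{psi}
There is a group homomorphism $\Psi:K_0(\bY)\to K_0((\cD/\cP)^\natural)$ such that $\Psi(1)=[k]$ and $\Psi(La)=-\Pi\Psi(a)$ for all $a$.
\end{lemma}

\begin{pf}
Grade $U$ by placing $V$ in degree $1$ and the $z_b$ in degree $2$. Let $\cD^\gr$ be the bounded derived category of finite-dimensional graded $U$-modules. It is idempotent complete, and it is generated by the twists of the trivial module $k$. Reducing the grading modulo $2$ gives a functor $\cD^\gr\to\cD$.

Let $M$ be a bounded complex of such modules, and let $M^i_j$ be the part of degree $j$ of $M^i$. Choose dual bases $(v_a)$ of $V$ and $(y_a)$ of $V^*$. We equip
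$$G(M):=\bigoplus_{i,j}C(j)\otimes M^i_j\,[-i-j]$$
with the differential $d_C+d_M+\tau$, where
$$\tau:=\sum_ay_a\otimes v_a-\sum_b\xi_b\otimes z_b .$$
Here $v_a$ acts on $M^i$ with the sign $(-1)^i$, and the Koszul sign rule is in force. The square of this operator is zero, because $\tau^2=\sum_bQ_b\otimes z_b=-d_C(\tau)$. We obtain a triangulated functor $G$ from $\cD^\gr$ to the derived category $D(C)$ of weight graded differential $C$-modules, and $G(k)=C$.

Up to regrading and signs, $G(M)$ is the Chevalley--Eilenberg complex of $\g$ with coefficients in $M$, which computes $\Ext_U^*(k,M)$. By the Artin--Rees lemma, these groups may also be computed in $\cD^\gr$. Hence the functor $M\mapsto\Hom_{D(C)}(C,G(M))$ is represented by $k$. By Yoneda's lemma the natural map $\Hom(k,M)\to\Hom(C,G(M))$ corresponds to an endomorphism of $k$. This endomorphism is non-zero, so the map is bijective. The same applies to the twists and shifts of $k$. It follows that $G$ is fully faithful and identifies $\cD^\gr$ with the category of compact objects of $D(C)$.

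The quasi-coherent derived category of $\bY$ is the quotient of $D(C)$ by the objects supported at the origin of $V$. These are generated by the twists of the Koszul complex over $C$ on the $y_a$. So (N) gives an equivalence
$$(\cD^\gr/\cP^\gr)^\natural\cong\Perf(\bY),$$
where $\cP^\gr$ consists of those $M$ for which $G(M)$ vanishes on $\bY$. The fibre of $G(M)$ at the point of $Y$ given by $x\in X\setminus\{0\}$ is obtained by evaluating the $y_a$ at $x$ and setting $\xi_b=0$. Its homology is $H_x(M)$. Thus $\cP^\gr$ is mapped into $\cP$, and we get a triangulated functor
$$\Perf(\bY)\to(\cD/\cP)^\natural .$$
Let $\Psi$ be the induced homomorphism. Then $\Psi(1)=[k]$. Tensoring $G(M)$ with $L$ amounts to moving $M^i_j$ from position $(i,j)$ to position $(i-1,j+1)$. On $\cD$ this is the functor $M\mapsto\Pi M[1]$, which gives the second property.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thB}(b)]
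By Lemma \ref{unit} we have $2(1-L)=(1-L^2)w^{-1}$. Using Lemma \ref{psi} we compute in $K_0((\cD/\cP)^\natural)$ that
\begin{eqnarray*}
2[k]+2[\Pi k]&=&\Psi\bigl(2(1-L)\bigr)\\
&=&\Psi\bigl((1-L^2)w^{-1}\bigr)\\
&=&(1-\Pi^2)\Psi(w^{-1})\\
&=&0 .
\end{eqnarray*}
By (T), some object of $\cP$ has class $2[k]+2[\Pi k]$ in $K_0(\cD)$, and hence Euler characteristic $4$. Lemma \ref{module} turns it into a module $M$ in $\cP$ with $\dim M\equiv4$ modulo $8$. This module is non-zero and satisfies $X_M=\{0\}$. Therefore $c(M)=\dim X=c$.
\end{pf}

{\bf Remark.} For $c\geqslant3$ the module $M$ admits no $\Z$-grading in which $\g_1$ acts with degree $1$. Such a grading would give the relation $\sum_j(-1)^j(\dim M_j)L^j=0$ in $K_0(Y)$. The Laurent polynomial $\sum_j(\dim M_j)t^j$ would then be divisible by $(1+t)^c$, and $\dim M$ by $2^c$.

\begin{thebibliography}{99}

\bibitem{AAH} A. Aramova, L. L. Avramov and J. Herzog, {\it Resolutions of monomial ideals and cohomology over exterior algebras}, Trans. Amer. Math. Soc. {\bf 352} (2000).

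\bibitem{BFN} D. Ben-Zvi, J. Francis and D. Nadler, {\it Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. {\bf 23} (2010).

\bibitem{BKN} B. D. Boe, J. R. Kujawa and D. K. Nakano, {\it Cohomology and support varieties for Lie superalgebras II}, arXiv:0708.3191.

\bibitem{Debarre} O. Debarre, {\it Higher-dimensional algebraic geometry}, Universitext, Springer, 2001.

\bibitem{DK1} C. M. Drupieski and J. R. Kujawa, {\it Support varieties and modules of finite projective dimension for modular Lie superalgebras}, with an appendix by L. L. Avramov and S. B. Iyengar, arXiv:1912.07117.

\bibitem{DK2} C. M. Drupieski and J. R. Kujawa, {\it Support varieties for Lie superalgebras in characteristic 2}, arXiv:2205.08672.

\bibitem{DS} M. Duflo and V. Serganova, {\it On associated variety for Lie superalgebras}, arXiv:math/0507198.

\bibitem{ES} D. Eisenbud and F.-O. Schreyer, {\it Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. {\bf 22} (2009).

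\bibitem{FP} E. M. Friedlander and B. J. Parshall, {\it Modular representation theory of Lie algebras}, Amer. J. Math. {\bf 110} (1988).

\bibitem{FrPe} E. M. Friedlander and J. Pevtsova, {\it Constructions for infinitesimal group schemes}, Trans. Amer. Math. Soc. {\bf 363} (2011).

\bibitem{FL} W. Fulton and R. Lazarsfeld, {\it Connectivity and its applications in algebraic geometry}, in: Lecture Notes in Math. {\bf 862}, Springer, 1981.

\bibitem{SGA5} A. Grothendieck et al., {\it Cohomologie $l$-adique et fonctions $L$} (SGA 5), Lecture Notes in Math. {\bf 589}, Springer, 1977.

\bibitem{IMW} S. B. Iyengar, L. Ma and M. E. Walker, {\it Lim Ulrich sequences and Boij--S\"oderberg cones of sheaves on projective varieties}, Forum Math. Sigma {\bf 11} (2023).

\bibitem{Kapranov} M. M. Kapranov, {\it On the derived category and $K$-functor of coherent sheaves on intersections of quadrics}, Math. USSR Izv. {\bf 32} (1989).

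\bibitem{Ma} L. Ma, {\it Lim Ulrich sequences and Lech's conjecture}, Invent. Math. {\bf 231} (2023).

\bibitem{Neeman} A. Neeman, {\it The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. {\bf 25} (1992).

\bibitem{Premet} A. Premet, {\it Irreducible representations of Lie algebras of reductive groups and the Kac--Weisfeiler conjecture}, Invent. Math. {\bf 121} (1995).

\bibitem{RS} P. C. Roberts and V. Srinivas, {\it Modules of finite length and finite projective dimension}, Invent. Math. {\bf 151} (2003).

\bibitem{Thomason} R. W. Thomason, {\it The classification of triangulated subcategories}, Compositio Math. {\bf 105} (1997).

\end{thebibliography}

\end{document}
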